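\documentclass[11pt]{article}
\usepackage{amsmath,latexsym,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newenvironment{proof}[1][Proof.]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\square$\end{trivlist}}
\numberwithin{equation}{section}

\def\bR{{\mathbb R}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\Var{\mathrm{Var}}

\begin{document}

\title{On the comparison of free and classical \\ multiplicative convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\circledast$ and $\boxtimes$ denote classical and free multiplicative
convolution. We prove that a function $f \in C^4(\bR)$ satisfies
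\[
\int f \, d(\mu \boxtimes \nu) \ \leq \ \int f \, d(\mu \circledast \nu)
\]
for all compactly supported probability measures $\mu$ on $\bR$ and $\nu$ on
$[0,\infty)$ if and only if $x^2 f^{(4)} + 6x f''' + 6f'' \geq 0$. When $f$ is
bounded below, no assumption on supports or moments is needed. This answers a
question of Hein\"avaara, who solved the additive problem. The difference of
the two sides is represented by a positive measure on the plane, built from
two free Brownian bridges.

We also answer Hein\"avaara's companion question about non-symmetric mixed
moments. We give a necessary and sufficient comparison criterion for a family
of non-symmetric noncommutative polynomials. We further show that the trace
of every word in free positive operators lies between $0$ and its value for
independent variables. Both of these bounds fail for general positive matrices.
\end{abstract}

\section{Introduction}

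{\bf 1.1 The comparison theorem.}

We determine the test functions on which a product of independent random
variables always dominates the product of free variables with the same laws.
Write $\cM$ for the set of Borel probability measures on $\bR$, and $\cM_+$
for those carried by $[0,\infty)$. For $\mu \in \cM$ and $\nu \in \cM_+$, let
$\mu \circledast \nu$ be the law of the product of independent variables with
laws $\mu$ and $\nu$. Let $\mu \boxtimes \nu$ be the law of
$b^{1/2} a b^{1/2}$, where $a$ and $b$ are free and have these laws.

The additive problem was solved by Hein\"avaara \cite[Theorem 1.3]{H}: a
function $f \in C^4(\bR)$ satisfies
$\int f \, d(\mu \boxplus \nu) \leq \int f \, d(\mu * \nu)$ for all compactly
supported $\mu, \nu$ exactly when $f^{(4)} \geq 0$. In Section 5.9 of \cite{H}
he asks whether this theorem has a variant for $\boxtimes$. He also asks, more
generally, whether his criterion for symmetrized mixed moments has variants
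for non-symmetric ones.

The answer to the first question is given by the operator
\begin{equation} \label{eq:L}
\cL f (x) = x^2 f^{(4)}(x) + 6x f'''(x) + 6 f''(x).
\end{equation}
It acts on powers by $\cL (x^p) = p^2(p^2-1) x^{p-2}$. Equivalently,
$x^2 \cL = D^2(D^2-1)$, where $D = x \, d/dx$.

\medskip

{\bf Theorem 1.} {\em Let $f \in C^4(\bR)$. The inequality
\begin{equation} \label{eq:main}
\int f \, d(\mu \boxtimes \nu) \ \leq \ \int f \, d(\mu \circledast \nu)
\end{equation}
holds for all compactly supported $\mu \in \cM$ and $\nu \in \cM_+$ if and
only if $\cL f \geq 0$ on $\bR$. If $\cL f \geq 0$ and $f$ is bounded below,
then (\ref{eq:main}) holds for all $\mu \in \cM$ and $\nu \in \cM_+$, the
value $+\infty$ being allowed.

Likewise, $f \in C^4(0,\infty)$ satisfies (\ref{eq:main}) for all $\mu,\nu$
with compact support in $(0,\infty)$ if and only if $\cL f \geq 0$ on
$(0,\infty)$.}

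\medskip

For powers, (\ref{eq:main}) follows from the Araki--Lieb--Thirring inequality
\cite{A,Ko}. Logarithmic potentials of free and classical convolutions were
compared by Arizmendi and Johnston \cite{AJ}. The table below shows how
Theorem 1 treats some familiar functions. Its last line shows that convexity
is not sufficient, even for positive variables.

\begin{center}
\begin{tabular}{|c|c|c|} \hline
$f(x)$ & $\cL f(x)$ & Larger integral \\ \hline
$1, \ x, \ 1/x, \ \log x$ & $0$ & always equal \\ \hline
$x^p, \ |p|>1$ & $p^2(p^2-1)x^{p-2}$ & classical \\ \hline
$x \log x$ & $2/x$ & classical \\ \hline
$(\log x)^2$ & $-2/x^2$ & free \\ \hline
$\log (1+x)$ & $-6/(1+x)^4$ & free \\ \hline
$e^{-x}$ & $(x^2-6x+6)e^{-x}$ & depends on $\mu,\nu$ \\ \hline
\end{tabular}

\medskip
{\bf Table 1.} Some test functions on $(0,\infty)$.
\end{center}

{\bf 1.2 The comparison measure.}

Theorem 1 comes from an identity. Let $\mu$ be compactly supported, with
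moments $m_n(\mu)$, and let $I_\mu$ be the convex hull of its support. For
$0<t \leq 1$, let $\mu_t$ be the compression of $\mu$ by a free projection of
trace $t$. Its Cauchy transform determines a positive measure $\rho^\mu_t$ on
$I_\mu$, of mass $\Var(\mu)$, through
\begin{equation} \label{eq:rho}
\frac{1}{G_{\mu_t}(z)} = z - m_1(\mu) - t \int \frac{d\rho^\mu_t(x)}{z-x}.
\end{equation}
After normalization, the $\rho_t^\mu$ are the marginals of a free Brownian
bridge (Remark \ref{rem:bridge}).

If $\nu$ has compact support in $(0,\infty)$, let $\check\nu$ be its image
under $y \mapsto 1/y$. Let $\widetilde\rho^{\,\nu}_s$ be the image of
$v^{-4} \, d\rho^{\check\nu}_s(v)$ under $v \mapsto 1/v$. Finally, put
\[
k(t,s) = \min \{ ts, \ (1-t)(1-s) \}, \qquad t,s \in [0,1].
\]

{\bf Theorem 2.} {\em Let $\mu \in \cM$ and $\nu \in \cM_+$ be compactly
supported. There is a positive measure $\Theta$ on $I_\mu \times I_\nu$, of
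mass $\frac{1}{12}\Var(\mu)\Var(\nu)$, such that
\begin{equation} \label{eq:identity}
\int f \, d(\mu \circledast \nu) - \int f \, d(\mu \boxtimes \nu)
= \int (\cL f)(xy) \, d\Theta(x,y)
\end{equation}
for every $f$ of class $C^4$ near the interval
$I_\mu I_\nu = \{ xy \mid x \in I_\mu, \ y \in I_\nu \}$. If
$0 \notin I_\nu$, one can take
\begin{equation} \label{eq:Theta}
\Theta = \int_0^1 \!\! \int_0^1 k(t,s) \;
\rho^\mu_t \otimes \widetilde\rho^{\,\nu}_s \; dt \, ds .
\end{equation}}

{\bf 1.3 Non-symmetric mixed moments.}

Corollary 1.5 of \cite{H} lifts the monomial $x^i y^n$ to the average of all
words with $i$ letters $a$ and $n$ letters $b$. It says that independence
dominates freeness on the lift of a polynomial $p$ exactly when
$\partial_x^2 \partial_y^2 p \geq 0$. We use a different lift. For
$0 \leq i \leq n$, set
\[
W_{i,n}(a,b) = \binom{n}{i}^{-1}
\sum_{\substack{\varepsilon_1, \ldots, \varepsilon_n \in \{0,1\} \\
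\varepsilon_1 + \cdots + \varepsilon_n = i}}
a^{\varepsilon_1} b \, a^{\varepsilon_2} b \cdots a^{\varepsilon_n} b .
\]
No two letters $a$ are adjacent in these words, and $W_{n,n} = (ab)^n$. Let
$\cP$ be the real span of the monomials $x^i y^n$ with $i \leq n$. Let
$p \mapsto \widehat p$ be the linear map on $\cP$ which sends $x^i y^n$ to
$W_{i,n}$. For $p \in \cP$, the expression
\[
\cD p = \partial_x^2 \Bigl( \partial_y^2 + \frac{2}{y} \, \partial_y \Bigr) p
\]
is again a polynomial.

\medskip

{\bf Theorem 3.} {\em Let $p \in \cP$. The inequality
$\tau(\widehat p(a,b)) \leq \int p \, d(\mu \otimes \nu)$ holds for all free
bounded $a = a^*$ and $b \geq 0$, with respective laws $\mu$ and $\nu$, if and
only if $\cD p \geq 0$ on $\bR \times [0,\infty)$.}

\medskip

For positive variables no averaging over words is needed. Let
$a_1, \ldots, a_m$ be free bounded selfadjoint elements. By a {\em monotone
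word} we mean a product $w = g_1(a_{i_1}) \cdots g_n(a_{i_n})$ in which each
$g_l$ is nonnegative and nondecreasing on the spectrum of $a_{i_l}$.

\medskip

{\bf Theorem 4.} {\em Every monotone word satisfies
\begin{equation} \label{eq:words}
0 \ \leq \ \tau(w) \ \leq \
\prod_{i=1}^m \tau \Bigl( \, \prod_{l : \, i_l = i} g_l(a_i) \Bigr).
\end{equation}
Any two monotone words satisfy $\tau(ww') \geq \tau(w)\tau(w')$.}

\medskip

The right-hand side of (\ref{eq:words}) is the value of the word on
independent variables. The last assertion is a free counterpart of Harris'
correlation inequality. Taking powers for the $g_l$ gives the following.

\medskip

{\bf Corollary.} {\em If $a,b \geq 0$ are free, then every word $w$ with $i$
letters $a$ and $n$ letters $b$ satisfies $0 \leq \tau(w) \leq \tau(a^i b^n)$.}

\medskip

For general positive matrices the lower bound fails \cite{JH}. The upper
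bound fails too, even after averaging over all words \cite{CL}.

\medskip

{\bf 1.4 Further remarks, and organization of the paper.}

Hein\"avaara obtained his additive comparison measure from an identity for
Hermitian matrices and an expansion in Gegenbauer polynomials. Kumar and Meka
\cite{KM} have since proved a fourth-order trace inequality for the sum of two
arbitrary Hermitian matrices. Soong \cite{S1,S2} has studied higher-order
convex orders under $\boxplus$ and $\boxtimes$. The order in Theorem 1 is none
of the higher-order convex orders (Remark \ref{rem:cone}).

Our argument has two steps. We first write each moment of $\mu \boxtimes \nu$
as an integral over $[0,1]$ of a product of two functions. The corresponding
moment of $\mu \circledast \nu$ is the product of their integrals, so the
difference is a covariance. The complex Burgers equation for free convolution
powers \cite{BN,ST} then expresses the derivatives of both functions through
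positive measures.

Section 2 fixes notation. Theorems 1--3 are proved in Section 3, and Theorem 4
in Section 4. Section 5 describes the measures $\rho_t^\mu$ and the admissible
test functions. It also gives a short new proof of the additive theorem, and
shows that there is no nontrivial comparison on the unit circle.

\section{Background and notations}

{\bf 2.1 Noncommutative random variables.}

Operators belong to, or are affiliated with, a von Neumann algebra with a
faithful normal tracial state $\tau$. We refer to \cite{NS} for freeness and
to \cite{BV} for unbounded variables. For bounded free $a = a^*$ and
$b \geq 0$ with laws $\mu,\nu$, we have
$m_n(\mu \boxtimes \nu) = \tau((ab)^n)$. The support of $\mu \boxtimes \nu$
lies in $I_\mu I_\nu$, because $b^{1/2} a b^{1/2}$ lies between
$(\min I_\mu) \, b$ and $(\max I_\mu) \, b$.

\medskip

{\bf 2.2 Transforms.}

Here $\mu$ is compactly supported, and $[w^j]$ denotes the coefficient of
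$w^j$ in a series.

\smallskip

$1^o$ {\bf Cauchy transform.} For a finite measure $\sigma$, write
$G_\sigma(z) = \int (z-x)^{-1} d\sigma(x)$. By \cite[Proposition 2.2]{M},
there is a unique positive measure $\sigma_\mu$, of mass $\Var(\mu)$, with
\begin{equation} \label{eq:maassen}
1/G_\mu(z) = z - m_1(\mu) - G_{\sigma_\mu}(z).
\end{equation}
It is carried by $I_\mu$, since $G_\mu$ is real and nonzero on
$\bR \setminus I_\mu$.

\smallskip

$2^o$ {\bf $R$-transform.} The series
$R_\mu(w) = \sum_{n \geq 1} \kappa_n(\mu) w^{n-1}$ of free cumulants is
additive under $\boxplus$ and satisfies
\begin{equation} \label{eq:R}
z = 1/G_\mu(z) + R_\mu(G_\mu(z)).
\end{equation}

$3^o$ {\bf $S$-transform.} Suppose that $m_1(\mu) \neq 0$. Let $\chi_\mu$ be
the inverse near $0$ of $\psi_\mu(z) = \int zx(1-zx)^{-1} d\mu(x)$, and put
$S_\mu(w) = \chi_\mu(w)(1+w)/w$. Then $wS_\mu(w)$ is the inverse of
$wR_\mu(w)$, and $S_{\mu \boxtimes \nu} = S_\mu S_\nu$ when both means are
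nonzero \cite[Lecture 18]{NS}. Lagrange inversion gives
\begin{equation} \label{eq:lagrange}
m_n(\mu) = \frac{1}{n} \, [w^{n-1}] \ (1+w)^n S_\mu(w)^{-n}, \qquad n \geq 1.
\end{equation}

Now let $\nu$ have compact support in $(0,\infty)$. Then $\psi_\nu$ is
analytic and locally invertible along the arc $[-\infty,0]$ of the Riemann
sphere, and maps this arc increasingly onto $[-1,0]$. So $\chi_\nu$ is
meromorphic near $[-1,0]$, with a simple zero at $0$ and a simple pole at
$-1$. Thus $S_\nu$ is analytic and nonzero near $[-1,0]$. From
$\psi_{\check\nu}(1/z) = -1 - \psi_\nu(z)$ one gets the known formula
(cf.\ \cite{HS})
\begin{equation} \label{eq:inverse}
S_{\check\nu}(w) = 1/S_\nu(-1-w), \qquad -1 \leq w \leq 0 .
\end{equation}

{\bf 2.3 Free compressions.}

Let $a$ have law $\mu$, and let $e$ be a projection of trace $t \in (0,1]$
which is free from $a$. Then $\mu_t$ is the law of $eae$ in the corner
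algebra, with respect to $t^{-1}\tau$. It is carried by $I_\mu$, and
translating $\mu$ translates $\mu_t$ by the same amount. By
\cite[Lecture 14]{NS}, $\mu_t$ is the dilation by $t$ of
$\mu^{\boxplus 1/t}$, and
\begin{equation} \label{eq:compress}
R_{\mu_t}(w) = R_\mu(tw), \qquad S_{\mu_t}(w) = S_\mu(tw).
\end{equation}
The second formula follows from the first when $m_1(\mu) \neq 0$. If
$I_\mu \subset (0,\infty)$, it holds on all of $[-1,0]$ by analytic
continuation.

In particular, the moments of $\mu_t$ are polynomials in $t$. Its mean is
$m_1(\mu)$ and its variance is $t \, \Var(\mu)$. The measure in (\ref{eq:rho})
is $\rho^\mu_t = t^{-1}\sigma_{\mu_t}$.

\section{Proof of Theorems 1, 2 and 3}

Until Proposition \ref{prop:bivariate}, $a$ and $b$ are free with laws $\mu$
and $\nu$. We assume that $\mu$ is compactly supported and that $\nu$ has
compact support in $(0,\infty)$.

\begin{notation}
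{\rm For a continuous function $\varphi$ and $t,s \in (0,1]$, put
\[
U_\varphi(t) = t \int \varphi(x) \, d\mu_t(x), \qquad
V_\varphi(s) = s \int \varphi(1/v) \, d(\check\nu)_s(v),
\]
and set $U_\varphi(0) = V_\varphi(0) = 0$. When $\varphi$ is the $n$-th power
we write $U_n$ and $V_n$. Thus $U_n(1) = m_n(\mu)$ and $V_n(1) = m_n(\nu)$.}
\end{notation}

\begin{lemma} \label{lem:burgers}
If $\varphi$ is of class $C^2$ near $I_\mu$ (respectively near $I_\nu$), then
$U_\varphi$ (respectively $V_\varphi$) belongs to $C^2[0,1]$. For
$t,s \in (0,1]$ we have
\begin{equation} \label{eq:second}
U_\varphi''(t) = \int \varphi'' \, d\rho^\mu_t, \qquad
V_\varphi''(s) = \int \Bigl( \varphi''(y) + \frac{2}{y} \, \varphi'(y) \Bigr)
\, d\widetilde\rho^{\,\nu}_s(y).
\end{equation}
\end{lemma}

\begin{proof}
Consider
\[
g(t,z) = t \, G_{\mu_t}(z) = \sum_{n \geq 0} U_n(t) z^{-n-1}.
\]
We compute with formal Laurent series in $1/z$ whose coefficients are
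polynomials in $t$ and $1/t$. By (\ref{eq:R}) and (\ref{eq:compress}),
$z = t/g + R_\mu(g)$. Put $E = R_\mu'(g) - t/g^2$. Differentiating in $z$ and
in $t$ gives $1 = E \, \partial_z g$ and $0 = 1/g + E \, \partial_t g$. Hence
\begin{equation} \label{eq:burgers}
\partial_t g = - \frac{\partial_z g}{g},
\end{equation}
which is the complex Burgers equation for $1/g$. Differentiating once more,
\[
\partial_t^2 g = - \partial_z \Bigl( \frac{\partial_t g}{g} \Bigr)
= \partial_z \Bigl( \frac{\partial_z g}{g^2} \Bigr)
= - \partial_z^2 \Bigl( \frac{1}{g} \Bigr).
\]
By (\ref{eq:rho}), $1/g = (z - m_1(\mu))/t - G_{\rho^\mu_t}(z)$. Therefore
$\partial_t^2 g = \partial_z^2 G_{\rho_t^\mu}$. Comparing coefficients gives
the first formula in (\ref{eq:second}) when $\varphi$ is a polynomial.

In general, take polynomials $\varphi_j$ which converge to $\varphi$ in
$C^2(I_\mu)$. Then $U_{\varphi_j} \to U_\varphi$ uniformly. The polynomials
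$U_{\varphi_j}''$ also converge uniformly on $[0,1]$, because all the
$\rho_t^\mu$ are carried by $I_\mu$ and have the same mass. This proves the
assertion about $U_\varphi$. It also shows that $t \mapsto \rho_t^\mu$ is
weakly continuous, so the integral (\ref{eq:Theta}) makes sense.

Finally, apply this result to $\check\nu$ and to the function
$v \mapsto \varphi(1/v)$. The second derivative of this function is
$v^{-4} \bigl( \varphi''(y) + 2\varphi'(y)/y \bigr)$, where $y = 1/v$. This
gives the assertion about $V_\varphi$.
\end{proof}

The next proposition is the central step. It writes a free mixed moment as an
average of products.

\begin{proposition} \label{prop:average}
For $0 \leq i \leq n$ we have
\begin{equation} \label{eq:average}
\tau \bigl( W_{i,n}(a,b) \bigr) = \int_0^1 U_i'(t) \, V_n'(1-t) \, dt .
\end{equation}
\end{proposition}

\begin{proof}
For $n=0$ both sides equal $1$. Let $n \geq 1$, and assume first that $i=n$
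and $m_1(\mu) \neq 0$.

Write $S_\mu(w)^{-n} = \sum_{j \geq 0} c_j w^j$. By (\ref{eq:lagrange}) and
(\ref{eq:compress}),
\[
U_n(t) = \frac{1}{n} \sum_{j=0}^{n-1} \binom{n}{j+1} c_j \, t^{j+1},
\]
and so
\begin{equation} \label{eq:Uprime}
U_n'(t) = \sum_{j=0}^{n-1} \binom{n-1}{j} c_j \, t^j .
\end{equation}

To compute $V_n$, let $\nu^{(s)}$ be the image of $(\check\nu)_s$ under
$v \mapsto 1/v$, so that $V_n(s) = s \, m_n(\nu^{(s)})$. Using
(\ref{eq:inverse}), then (\ref{eq:compress}), then (\ref{eq:inverse}) again,
we find
\[
S_{\nu^{(s)}}(w) = \frac{1}{S_{(\check\nu)_s}(-1-w)}
= \frac{1}{S_{\check\nu}(-s(1+w))} = S_\nu \bigl( s(1+w) - 1 \bigr).
\]
This holds on $[-1,0]$, and hence near $0$. Define
\[
Q(u) = u^n \, S_\nu(u-1)^{-n}.
\]
This function is analytic near $[0,1]$ and has a zero of order $n$ at $0$.
Formula (\ref{eq:lagrange}) now reads
\begin{equation} \label{eq:V}
V_n(s) = \frac{s}{n} \, [w^{n-1}] \ s^{-n} Q \bigl( s(1+w) \bigr)
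= \frac{Q^{(n-1)}(s)}{n!}.
\end{equation}

For $0 \leq j \leq n-1$, the function $Q^{(n-1-j)}$ vanishes at $0$ together
with its first $j$ derivatives. Taylor's formula therefore gives
\[
\int_0^1 (1-s)^j \, Q^{(n)}(s) \, ds = j! \; Q^{(n-1-j)}(1).
\]
Combining this with (\ref{eq:Uprime}) and (\ref{eq:V}), we obtain
\begin{align*}
\int_0^1 U_n'(1-s) \, V_n'(s) \, ds
& = \frac{1}{n} \sum_{j=0}^{n-1} c_j \, \frac{Q^{(n-1-j)}(1)}{(n-1-j)!} \\
& = \frac{1}{n} \, [w^{n-1}] \ S_\mu(w)^{-n} \, Q(1+w) \\
& = \frac{1}{n} \, [w^{n-1}] \ (1+w)^n \bigl( S_\mu(w) S_\nu(w) \bigr)^{-n}.
\end{align*}
By (\ref{eq:lagrange}), the last expression is
$m_n(\mu \boxtimes \nu) = \tau((ab)^n)$, as required.

For the general case, apply what was just proved to $a + \lambda$, where
$\lambda \neq -m_1(\mu)$ is real. Compression commutes with translation, and
\[
((a+\lambda)b)^n = \sum_{i=0}^n \binom{n}{i} \lambda^{n-i} \, W_{i,n}(a,b).
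\]
Consequently,
\[
\sum_{i=0}^n \binom{n}{i} \lambda^{n-i} \, \tau(W_{i,n}(a,b))
= \sum_{i=0}^n \binom{n}{i} \lambda^{n-i} \int_0^1 U_i'(t) V_n'(1-t) \, dt .
\]
Both sides are polynomials in $\lambda$, so their coefficients agree.
\end{proof}

We will also use the classical identity behind Chebyshev's integral inequality.

\begin{lemma} \label{lem:cheb}
For $A,B \in C^1[0,1]$,
\[
\int_0^1 A \cdot \int_0^1 B - \int_0^1 A(t) B(1-t) \, dt
= \int_0^1 \!\! \int_0^1 k(t,s) \, A'(t) B'(s) \, dt \, ds .
\]
\end{lemma}

\begin{proof}
Let $T$ be uniform on $[0,1]$. The left-hand side is minus the covariance of
$A(T)$ and $B(1-T)$. Up to additive constants, these two variables are
$\int A'(t) 1_{\{T>t\}} \, dt$ and $\int B'(s) 1_{\{T<1-s\}} \, ds$. The
covariance of the two indicators is $(1-t-s)_+ - (1-t)(1-s) = -k(t,s)$.
\end{proof}

\begin{proposition} \label{prop:bivariate}
Let $a = a^*$ and $b \geq 0$ be bounded and free, with laws $\mu$ and $\nu$.
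There is a positive measure $\Theta$ on $I_\mu \times I_\nu$, of mass
$\frac{1}{12}\Var(\mu)\Var(\nu)$, such that
\begin{equation} \label{eq:bivariate}
\int p \, d(\mu \otimes \nu) - \tau(\widehat p(a,b)) = \int \cD p \, d\Theta,
\qquad p \in \cP .
\end{equation}
If $0 \notin I_\nu$, then (\ref{eq:Theta}) is such a measure.
\end{proposition}

\begin{proof}
Suppose that $0 \notin I_\nu$, and define $\Theta$ by (\ref{eq:Theta}). Let
$p = x^i y^n$ with $i \leq n$. We have $m_i(\mu) = \int_0^1 U_i'$ and
$m_n(\nu) = \int_0^1 V_n'$. By Proposition \ref{prop:average} and Lemma
\ref{lem:cheb}, the left-hand side of (\ref{eq:bivariate}) equals
\[
\int_0^1 \!\! \int_0^1 k(t,s) \, U_i''(t) \, V_n''(s) \, dt \, ds .
\]
By Lemma \ref{lem:burgers}, this is $\int \cD p \, d\Theta$.

To find the mass, take $p = x^2y^2$. Then $\cD p = 12$, while freeness gives
\[
m_2(\mu) m_2(\nu) - \tau(abab) = \Var(\mu)\Var(\nu).
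\]

If $0 \in I_\nu$, apply the preceding case to $b + \epsilon$, for
$0 < \epsilon \leq 1$. The resulting measures $\Theta_\epsilon$ have the same
mass and are carried by $I_\mu \times (I_\nu + \epsilon)$. Along some sequence
$\epsilon \to 0$ they converge weakly to a positive measure $\Theta$ on
$I_\mu \times I_\nu$ with that mass. Since $\cD p$ is a polynomial,
(\ref{eq:bivariate}) passes to the limit.
\end{proof}

\begin{remark} (Proof of Theorem 2).
{\rm Take $\Theta$ from Proposition \ref{prop:bivariate}. For $f(x) = x^n$,
the polynomial $p(x,y) = f(xy)$ has $\widehat p = (ab)^n$, and
\[
\cD p = n(n-1) \cdot n(n+1) \, (xy)^{n-2} = (\cL f)(xy).
\]
So (\ref{eq:identity}) holds for polynomials. All the integrals in it involve
only the values of $f$ and $\cL f$ on $I_\mu I_\nu$. The general case follows
by approximating $f$ by polynomials in $C^4(I_\mu I_\nu)$. \hfill$\square$}
\end{remark}

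\begin{remark} \label{rem:thm1} (Proof of Theorem 1).
{\rm For compactly supported measures, the condition $\cL f \geq 0$ is
sufficient by Theorem 2, both on $\bR$ and on $(0,\infty)$. Conversely,
suppose that $\cL f(x_0) < 0$, and take
\[
\mu = \tfrac12 (\delta_{x_0 - \epsilon} + \delta_{x_0 + \epsilon}), \qquad
\nu = \tfrac12 (\delta_{1-\epsilon} + \delta_{1+\epsilon}).
\]
For small $\epsilon$ we have $\cL f < 0$ on $I_\mu I_\nu$, and $\Theta$ has
mass $\epsilon^4/12 > 0$. By (\ref{eq:identity}), the inequality
(\ref{eq:main}) fails.

It remains to remove the assumption on the supports. Let $f$ be continuous and
bounded below, and suppose that it satisfies (\ref{eq:main}) for compactly
supported measures. Realize arbitrary $\mu \in \cM$ and $\nu \in \cM_+$ by
free affiliated operators $a,b$, and also by independent variables $X,Y$. Put
$a_N = a \, 1_{[-N,N]}(a)$ and $b_N = b \, 1_{[0,N]}(b)$, and define $X_N,Y_N$
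in the same way.

Multiplication is continuous for convergence in measure \cite{N}. Hence
$b_N^{1/2} a_N b_N^{1/2}$ converges to $b^{1/2} a b^{1/2}$ in measure, and
therefore in law. Since $f$ is continuous and bounded below,
\[
\int f \, d(\mu \boxtimes \nu)
\leq \liminf_{N} \ \tau \bigl( f(b_N^{1/2} a_N b_N^{1/2}) \bigr)
\leq \liminf_{N} \ {\mathbb E} f(X_N Y_N).
\]
The variable $f(X_NY_N)$ equals $f(XY)$ on events which increase to the whole
space, and equals $f(0)$ elsewhere. So the last limit is
${\mathbb E} f(XY)$. \hfill$\square$}
\end{remark}

\begin{remark} (Proof of Theorem 3).
{\rm Sufficiency follows from (\ref{eq:bivariate}). If $\cD p$ is negative
somewhere on $\bR \times [0,\infty)$, then it is negative on a small closed
square contained in $\bR \times (0,\infty)$. Choose $\mu$ and $\nu$, neither
of them a point mass, with $I_\mu \times I_\nu$ equal to this square. Then
$\Theta \neq 0$, and the right-hand side of (\ref{eq:bivariate}) is negative.
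\hfill$\square$}
\end{remark}

\section{Monotone words and the proof of Theorem 4}

Let $\cA_i$ be the abelian von Neumann algebra generated by $a_i$. Let $\cE_i$
be the set of nonzero spectral projections of $a_i$ for sets of the form
$[c,\infty)$ or $(c,\infty)$. This set is totally ordered and contains $1$. We
write $h^\circ = h - \tau(h)1$. For selfadjoint $h \in \cA_i$, put
\[
M_h(e) = \tau(eh)/\tau(e), \qquad e \in \cE_i .
\]
Let $K_i$ be the convex cone of selfadjoint $h \in \cA_i$ such that
$\tau(h) = 0$ and $M_h$ is nonincreasing on $\cE_i$.

\begin{lemma} \label{lem:cone}
If $e \in \cE_i$ and $h \in K_i$, then $\tau(eh) \geq 0$, $e^\circ \in K_i$
and $(eh)^\circ \in K_i$.
\end{lemma}

\begin{proof}
The first assertion holds because $M_h(e) \geq M_h(1) = 0$. Centering an
element changes its function $M$ by a constant, so it remains to see that
$M_e$ and $M_{eh}$ are nonincreasing. For $q \in \cE_i$,
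\[
M_e(q) = \min \Bigl\{ 1, \frac{\tau(e)}{\tau(q)} \Bigr\}, \qquad
M_{eh}(q) = \begin{cases} M_h(q), & q \leq e, \\
\tau(eh)/\tau(q), & q \geq e. \end{cases}
\]
The first function is nonincreasing. The two branches of the second are
nonincreasing, and they agree at $q=e$.
\end{proof}

Call $h_1 \cdots h_r$ a {\em reduced product} if $h_l \in K_{j_l}$ and
$j_l \neq j_{l+1}$ for all $l$. The empty product is $1$. By freeness, a
nonempty reduced product has trace $0$. For $e \in \cE_j$ we have
\begin{equation} \label{eq:action}
e \, h_1 \cdots h_r = \begin{cases}
\tau(e) \, h_1 \cdots h_r + e^\circ h_1 \cdots h_r,
& r = 0 \mbox{ or } j \neq j_1, \\
\tau(eh_1) \, h_2 \cdots h_r + (eh_1)^\circ h_2 \cdots h_r, & j = j_1 .
\end{cases}
\end{equation}
By Lemma \ref{lem:cone}, the right-hand side is a nonnegative combination of
reduced products.

\begin{lemma} \label{lem:delete}
Let $w$ be a product of projections from $\cE_1 \cup \cdots \cup \cE_m$, and
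let $e \in \cE_i$. Then $\tau((1-e)w) \geq 0$.
\end{lemma}

\begin{proof}
Let $\cK^{(i)}$ be the convex cone generated by the elements
$h_1 \cdots h_r \, q$, where $q \in \cE_i$ and $h_1 \cdots h_r$ is a reduced
product with $r=0$ or $j_r \neq i$. It contains $1$.

We claim that $\cK^{(i)}$ is stable under left multiplication by any
$e' \in \cE_j$. If $r=0$ and $j=i$, this holds because $e'q \in \cE_i$. In all
other cases we apply (\ref{eq:action}) to $e' h_1 \cdots h_r$. Each reduced
product which appears is empty or ends with an index different from $i$. This
proves the claim, and so $w \in \cK^{(i)}$.

It is now enough to check the inequality on generators. For $r=0$ we have
$\tau((1-e)q) \geq 0$. For $r \geq 1$, put $c = q(1-e) \in \cA_i$. By
traciality and freeness,
\[
\tau \bigl( (1-e) h_1 \cdots h_r q \bigr)
= \tau(h_1 \cdots h_r c^\circ) + \tau(c) \, \tau(h_1 \cdots h_r) = 0,
\]
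since $j_r \neq i$.
\end{proof}

\begin{remark} (Proof of Theorem 4).
{\rm A nonnegative nondecreasing function $g$ on the spectrum of $a_i$ is the
uniform limit of $N^{-1}\sum_{j \geq 1} 1_{\{ g > j/N \}}$. Thus $g(a_i)$ is a
norm limit of nonnegative combinations of elements of $\cE_i$. All the
expressions in Theorem 4 are multilinear and norm continuous in the letters.
We may therefore assume that every letter belongs to one of the sets $\cE_i$.

Let $\cK$ be the convex cone generated by the reduced products. The trace is
nonnegative on $\cK$. By (\ref{eq:action}), $w\cK \subseteq \cK$ for every
word $w$. In particular $w \in \cK$, and so $\tau(w) \geq 0$.

In an expansion of $w'$ into reduced products, the coefficient of the empty
product is $\tau(w')$. Hence $(w')^\circ \in \cK$, and
\[
\tau(ww') - \tau(w)\tau(w') = \tau \bigl( w \, (w')^\circ \bigr) \geq 0 .
\]

By Lemma \ref{lem:delete} and traciality, deleting any letter from a word
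cannot decrease its trace. For each index $i$ which occurs in $w$, keep one
occurrence of the smallest letter $q_i$ with that index, and delete the
others. By freeness, the remaining word has trace $\prod_i \tau(q_i)$. Since
$q_i$ is the product of all the letters of $w$ with index $i$, this is the
right-hand side of (\ref{eq:words}). \hfill$\square$}
\end{remark}

\section{Miscellaneous facts about the comparison}

\begin{remark} \label{rem:bridge} (The measures $\rho_t^\mu$).
{\rm Let $\mu$ be compactly supported, with mean $0$ and variance $1$. Let
$\gamma_r$ be the centered semicircle law of variance $r$. A theorem of
Belinschi and Nica \cite[Theorem 4 of the arXiv version]{BN} can be written as
\[
1/G_{\mu^{\boxplus (1+r)}}(z) = z - (1+r) \, G_{\sigma_\mu \boxplus \gamma_r}(z),
\qquad r > 0 .
\]
Take $1+r = 1/t$ and dilate by $t$. Comparison with (\ref{eq:rho}) shows that
$\rho_t^\mu$ is the law of
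\[
tX + \sqrt{t(1-t)} \; Z,
\]
where $X$ has law $\sigma_\mu$ and $Z$ is a standard semicircular element free
from $X$. These are the marginals of a free Brownian bridge from $0$ to $X$.
Any other $\mu$ which is not a point mass reduces to this case by an affine
change of variable. Free convolution with a semicircle law is absolutely
continuous \cite{B1}, so the measure (\ref{eq:Theta}) is absolutely continuous.

Equation (\ref{eq:burgers}) also says that $U_\varphi'(t)$ is the integral of
$\varphi$ against the Rayleigh distribution of $\mu_t$, in the sense of Kerov
\cite{Ke}. Under Biane's correspondence \cite{B2} between free compression and
restriction of representations, the convexity in Lemma \ref{lem:burgers}
reflects the growth of the limiting Young diagrams with $t$.}
\end{remark}

\begin{remark} \label{rem:cone} (The admissible test functions).

{\rm $1^o$ For $f \in C^4(\bR)$ we have $(x^3 f'')'' = x \, \cL f$, and hence
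\[
f''(x) = \int_0^1 r(1-r) \, (\cL f)(rx) \, dr .
\]
So $\cL f \geq 0$ on $\bR$ forces $f$ to be convex. The converse fails for
$e^{-x}$. Thus $\mu \boxtimes \nu$ need not lie below $\mu \circledast \nu$ in
the convex order. If neither factor is a point mass, the two measures have
different second moments. They are then not comparable in the $k$-convex order
for any $k \geq 3$.

$2^o$ The role of $x_+^3$ in the additive theory is played here by
\[
\Lambda(x) = \begin{cases} \frac12 (x - x^{-1}) - \log x, & x \geq 1, \\
0, & x < 1. \end{cases}
\]
Indeed, in the variable $u = \log x$ we have
$\Lambda = (\sinh u - u) 1_{\{u>0\}}$, so $D^2(D^2-1)\Lambda = \delta_0$.
Averaging $\Lambda(x/c)$ against a smooth nonnegative weight in $c$, compactly
supported away from $0$, therefore gives a smooth function $f$ with
$\cL f \geq 0$. Let the weight concentrate at one point, and then use the last
part of Remark \ref{rem:thm1}. This proves (\ref{eq:main}) for
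$f = \Lambda(\, \cdot \, /c)$, for every real $c \neq 0$ and all
$\mu \in \cM$, $\nu \in \cM_+$.

$3^o$ If $\cL f \geq 0$ on $\bR$ and $\nu$ is compactly supported, then
$\widetilde f(x) = \int f(xy) \, d\nu(y)$ satisfies
$\cL \widetilde f(x) = \int y^2 (\cL f)(xy) \, d\nu(y) \geq 0$. By induction,
(\ref{eq:main}) extends to $\mu \boxtimes \nu_1 \boxtimes \cdots \boxtimes \nu_n$
for compactly supported $\mu \in \cM$ and $\nu_1, \ldots, \nu_n \in \cM_+$.}
\end{remark}

The same two steps give a short proof of Hein\"avaara's additive inequality,
together with a formula for the difference.

\begin{proposition}
For compactly supported $\mu,\nu \in \cM$ and $f \in C^4(\bR)$,
\[
\int f \, d(\mu * \nu) - \int f \, d(\mu \boxplus \nu)
= \int_0^1 \!\! \int_0^1 k(t,s) \int f^{(4)} \, d(\rho_t^\mu * \rho_s^\nu)
\; dt \, ds .
\]
\end{proposition}

\begin{proof}
Lagrange inversion in (\ref{eq:R}) gives
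$m_n(\mu) = \frac{1}{n+1} [w^n] (1 + wR_\mu(w))^{n+1}$. As formal series in
$\xi$, this says that
\[
\int e^{\xi x} d\mu(x)
= \sum_{j \geq 0} \frac{\xi^j}{(j+1)!} \, [w^j] \, e^{\xi R_\mu(w)} .
\]
By (\ref{eq:compress}), it follows that
\[
A_\mu(t) := \frac{d}{dt} \Bigl( t \int e^{\xi x} d\mu_t(x) \Bigr)
= \sum_{j \geq 0} \frac{(\xi t)^j}{j!} \, [w^j] \, e^{\xi R_\mu(w)} .
\]
Now $\int_0^1 t^j(1-t)^l dt = j! \, l!/(j+l+1)!$ and
$R_{\mu \boxplus \nu} = R_\mu + R_\nu$. Therefore
\[
\int e^{\xi x} d(\mu \boxplus \nu)(x) = \int_0^1 A_\mu(t) A_\nu(1-t) \, dt .
\]
The corresponding series for $\mu * \nu$ is
$\int_0^1 A_\mu \cdot \int_0^1 A_\nu$. By Lemma \ref{lem:burgers},
$A_\mu'(t) = \xi^2 \int e^{\xi x} d\rho_t^\mu(x)$. Lemma \ref{lem:cheb},
applied coefficient by coefficient, proves the formula for polynomials. The
general case follows by approximation in $C^4$.
\end{proof}

Applying the proposition to dilates of $\mu$ and $\nu$ identifies the
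convolution comparison measure of \cite[Theorem 1.4]{H} as
$\iint k(t,s) \, \rho_t^\mu \otimes \rho_s^\nu \, dt \, ds$.

We finish with the other setting in which $\boxtimes$ is defined.

\begin{proposition}
A real continuous function $f$ on the unit circle satisfies (\ref{eq:main})
for all probability measures $\mu,\nu$ on the circle if and only if it is a
linear combination of $1$, $\Re z$ and $\Im z$.
\end{proposition}

\begin{proof}
The two convolutions have the same first moment, which proves sufficiency.
Conversely, fix $n \geq 2$. Let $\nu$ be uniform on the $n$-th roots of unity,
and let $\mu$ be its rotation by an angle $\theta$. Both measures have mean
zero, so $\mu \boxtimes \nu$ is Haar measure, while
$\mu \circledast \nu = \mu$. Thus (\ref{eq:main}) says that the continuous
function
\[
\theta \mapsto \frac{1}{n} \sum_{j=1}^n f \bigl( e^{i\theta + 2\pi i j/n} \bigr)
- \frac{1}{2\pi} \int_0^{2\pi} f(e^{iu}) \, du
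\]
is nonnegative. Its mean is zero, so it vanishes identically. Hence the
Fourier coefficients of $f$ of orders $\pm n$ are zero.
\end{proof}

\end{document}
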